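# Simple quantum automorphism groups of right-angled buildings and quantum symmetries of the Menger curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** To any right-angled building and any choice of transitive quantum permutation groups on its panels, we associate an algebraic quantum group acting on the building. We prove a quantum version of Tits' simplicity theorem: if the building is irreducible and the local quantum groups are generated by stabilisers, then every nontrivial unitary representation is generating. This yields uncountably many simple quantum groups acting on a single locally finite building, none of them compact, discrete or classical. As an example, the quantum automorphism group of Bourdon's building is simple and acts faithfully and minimally on the Menger curve.

## 1 Introduction

Automorphism groups of locally finite graphs are a principal source of simple locally compact groups. Tits [Tit70] proved simplicity for groups acting on trees with an independence property. Burger and Mozes [BM00] and Smith [Smi17] built such groups from prescribed local actions. The results were carried over to right-angled buildings in [HP98, Cap14, DSS18].

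On the quantum side, Rollier and Vaes [RV24] showed that every connected locally finite graph has a locally compact quantum automorphism group. Rollier [Rol24] extended this to connected locally finite discrete structures by an equivariant Tannaka-Krein theorem. These are existence results, and they leave two questions about the quantum groups so obtained.

The first is whether they contain new building blocks, or are always assembled from groups and compact quantum groups by extensions. Simplicity has been studied for compact quantum groups [Wan09], but we know of no simplicity theorem for noncompact quantum automorphism groups. We use a strong form of the notion. A locally compact quantum group $\mathbb G$ is called *simple* if the matrix coefficients of every unitary representation which is not a multiple of the trivial one generate $L^\infty(\mathbb G)$. Then $\mathbb G$ has no quotient quantum group besides $1$ and $\mathbb G$. In particular, it has no nontrivial proper closed normal quantum subgroup in the sense of [VV03].

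The second question is whether their quantum nature is still visible at infinity, where the space may be connected. Connected spaces resist quantum symmetry. A compact quantum group acting smoothly and faithfully on a compact connected manifold is classical [Gos20], and the faithful actions on connected compact spaces found in [Hua13] are not ergodic.

After the preliminaries of section 2, section 3 answers the first question. Given a right-angled building with panels of sizes $n_i$, and transitive quantum groups $F_i\subset S_{n_i}^+$, we construct a quantum group $\mathbb U((F_i)_i)$ acting on the chambers. When $F_i=S_{n_i}^+$, it is the type-preserving quantum automorphism group of the building. Biregular trees are the simplest case.

**Theorem 3.0.1.** *If the building is irreducible and every $F_i$ is generated by stabilisers, then $\mathbb U((F_i)_i)$ is simple. It is neither compact nor discrete, and it has unitary representations with $V\otimes V'\not\cong V'\otimes V$.*

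The last property rules out monoidal equivalence with a locally compact group or a Drinfeld double. The classical proofs take commutators of elements with small support, which is not possible here. We show instead that the tensor square of every nontrivial representation contains a cuspidal representation, and that the action on the chambers can be read off from any such representation. Cuspidal representations of groups acting on trees go back to Olshanskii [Ols77]. Our category is a graph product of tensor categories, modelled on the free products of [BJ97, GJR18] and the graph products of [Gre90, CF17].

Section 4 gives two applications, of which the second answers the second question.

**Theorem 4.1.2.** *On each irreducible right-angled building with panels of size $6$, the construction yields uncountably many pairwise nonisomorphic simple quantum groups.*

**Theorem 4.2.1.** *On a thick right-angled Fuchsian building, $\mathbb U((F_i)_i)$ acts faithfully and minimally on the boundary, which is the Menger curve.*

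We do not settle the conjecture in [Rol25] that every algebraic quantum group acts properly on a discrete quantum space. Our examples do so by construction.

## 2 Preliminaries

We assume familiarity with algebraic quantum groups and their completions $C_0(\mathbb G)\subset L^\infty(\mathbb G)$, see [KVD97]. Representations are unitary, and the tensor product of $V$ and $V'$ is $V_{13}V'_{23}$.

### 2.1 Categories of bimodules and their quantum groups

Let $X$ be a countable set. A Hilbert $\ell^\infty(X)$-bimodule is a direct sum $H=\bigoplus_{x,y}p_xHp_y$. We write $H_0$ for the algebraic direct sum. The bimodule is of finite type if all $p_xH$ and $Hp_x$ are finite dimensional. We write $HK$ for the relative tensor product, and keep $H\otimes K$ for the ordinary one.

**Definition 2.1.1.** A rigid C\*-tensor category $\mathcal C$ of finite type bimodules, with simple unit $1=\ell^2(X)$, is *admissible* if the following hold.

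1. The set $X^2$ is partitioned into subsets $\kappa$, called *orbitals*, such that each $\ell^2(\kappa)$ is a simple object, again denoted $\kappa$. The diagonal is an orbital.
2. The components $\kappa\kappa'\to\kappa''$ of the convolution $\delta_{(x,y)}\otimes\delta_{(y,z)}\mapsto\delta_{(x,z)}$ are morphisms.
3. Every simple object is contained in a product of orbitals.

The next theorem is the commutative case of [Rol24, Theorem 3.0.1], together with the formulas in sections 3.3 and 3.4 of that paper.

**Theorem 2.1.2 (Rollier).** *Let $\mathcal C$ be admissible. There is an algebraic quantum group $\mathbb G=(\mathcal A,\Delta)$ with a representation $U_H$ on every object $H$, such that the following hold.*

1. *The algebra $\mathcal A$ is spanned by the matrix coefficients $A_H(\xi,\eta)$ of the $U_H$, with $\xi,\eta\in H_0$.*
2. *The bounded bimodular intertwiners from $U_H$ to $U_K$ are exactly the morphisms of $\mathcal C$.*
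3. *The identification $H\otimes K=\bigoplus_\kappa H\kappa K$ is an intertwiner.*
4. *The coefficients $u_{xy}$ of $U_1$ are nonzero projections which generate $\mathcal A$. Each row and each column sums strictly to $1$. For the left action of $\ell^\infty(X)$ on $H$, we have $U_H(p_y\otimes1)U_H^*=\sum_xp_x\otimes u_{xy}$.*

The modular automorphism in [Rol24, Proposition 3.3.14] fixes every $u_{xy}$. Hence the right Haar weight $\psi$ is a trace.

Points 2 and 3 give
$$u_{xy}u_{x'y'}=0\quad\text{unless }(x,x')\text{ and }(y,y')\text{ lie in the same orbital.}\tag{2.1}$$
They also give $A_H(\xi,\eta)=u_{xy}A_H(\xi,\eta)u_{x'y'}$ for $\xi\in p_xHp_{x'}$ and $\eta\in p_yHp_{y'}$. It follows that $U_H$ and $U_H^*$ both preserve the algebraic tensor product $H_0\odot\mathcal A$.

Suppose that an equivalence relation on $X$ with finite classes is a union of orbitals. For classes $R,R'$ and points $x\in R$, $y\in R'$, put $r=\sum_{y'\in R'}u_{xy'}$ and $c=\sum_{x'\in R}u_{x'y}$. By (2.1), $r(1-c)=0=(1-r)c$. So the projection
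$$u_{RR'}:=r=c\tag{2.2}$$
does not depend on $x$ or $y$.

### 2.2 Quantum permutation groups

Let $F\subset S_n^+$ act transitively on a set $Y$ of $n\geq2$ points, with magic unitary $v$. The finite dimensional $F$-equivariant $\ell^\infty(Y)$-bimodules form an admissible category $\mathcal C(F)$. For an orbital $O$, the number of $x$ with $(x,y)\in O$ does not depend on $y$. We call it the degree of $O$. The transpose of $O$ is an orbital $\bar O$ of the same degree, and it is the conjugate object.

**Definition 2.2.1.** Write $x\approx x'$ if $(x,z)$ and $(x',z)$ lie in the same orbital for some $z$. We say $F$ is *generated by stabilisers* if the equivalence relation generated by $\approx$ has only one class.

For a classical group this is the usual notion. By (2.1), $x\approx x'$ holds whenever $v_{xx'}v_{zz}\ne0$ for some $z$. The condition is satisfied by $S_n^+$ for $n\geq3$, and it forces some orbital to have degree at least $2$.

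### 2.3 Right-angled buildings

Fix a finite set $I$ of *types*, with $|I|\geq2$, and a symmetric irreflexive relation $\perp$ on $I$. We say $i$ *blocks* $j$ if $i\neq j$ and $i\not\perp j$. We call $I$ *irreducible* if the blocking graph is connected.

A word whose letters have types is *reduced* if any two letters of the same type $i$ are separated by a letter blocking $i$. Words are identified up to *shuffles*, that is, interchanges of adjacent letters of types $i\perp j$. A letter of a reduced word is a *front letter* if no earlier letter blocks it, and a *back letter* if no later letter does. The front letters have distinct, pairwise commuting types. A word is *full* if all types occur in it.

Let $\Gamma_i=\mathbb Z/n_i$, and let $X$ be the graph product of these groups, in which $\Gamma_i$ and $\Gamma_j$ commute when $i\perp j$. Each element is a unique reduced word in nontrivial elements of the $\Gamma_i$ [Gre90]. Replacing every letter of $x^{-1}y$ by its type gives an element $\omega(x,y)$ of the right-angled Coxeter group $\mathcal W$ of $(I,\perp)$. With this Weyl distance, $X$ is the set of chambers of a right-angled building [Dav98].

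For $J\subset I$, let $\Gamma_J$ be the subgroup generated by the $\Gamma_j$ with $j\in J$. The *$J$-residues* are the cosets $x\Gamma_J$, and the *$i$-panels* are the cosets $x\Gamma_i$. The homomorphism $c_i:X\to\Gamma_i$ killing the other vertex groups identifies every $i$-panel with $\Gamma_i$.

## 3 The simplicity theorem

Throughout this section, $F_i\subset S_{n_i}^+$ acts transitively on the set $\Gamma_i$, and $\mathcal C_i=\mathcal C(F_i)$. The quantum group $\mathbb G=\mathbb U((F_i)_i)$ is defined in section 3.1.

**Theorem 3.0.1.** *Suppose $I$ is irreducible and every $F_i$ is generated by stabilisers. Then the following hold.*

1. *If a representation of $\mathbb G$ is not a multiple of the trivial one, its matrix coefficients generate $L^\infty(\mathbb G)$.*
2. *The quantum group $\mathbb G$ is neither compact nor discrete.*
3. *There are representations $V,V'$ of $\mathbb G$ with $V\otimes V'\not\cong V'\otimes V$.*

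### 3.1 The category of a building

For $a\in\mathcal C_i$, let $\hat a$ be the $\ell^\infty(X)$-bimodule obtained by placing a copy of $a$ on every $i$-panel, using $c_i$. Every linear map $t:a\to b$ has a panelwise extension $\hat t$. This gives a unitary tensor functor on $\mathcal C_i$.

For objects $a_k\in\mathcal C_{i_k}$, we have
$$\hat a_1\cdots\hat a_n=\bigoplus_{x_0,\dots,x_n}\ \bigotimes_{k=1}^np_{c_{i_k}(x_{k-1})}\,a_k\,p_{c_{i_k}(x_k)},$$
where the sum runs over the sequences with $x_{k-1}^{-1}x_k\in\Gamma_{i_k}$. If $i_k\perp i_{k+1}$, interchanging these two steps and the two tensor factors gives a natural bimodular unitary, called a *flip*.

Let $\mathcal C$ be the rigid C\*-tensor category generated by the objects $\hat a$, the maps $\hat t$ for morphisms $t$ of the $\mathcal C_i$, and the flips.

A *letter* of type $i$ is a nontrivial simple object of $\mathcal C_i$. We fix one representative in every isomorphism class, choosing an orbital whenever possible. A reduced word $w$ in these letters determines an object of $\mathcal C$, also denoted $w$. It does not depend on the shuffle, since a composition of flips is determined by the way it permutes the letters.

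**Proposition 3.1.1.** *The reduced words are simple and pairwise nonisomorphic, and they exhaust the simple objects of $\mathcal C$. The category $\mathcal C$ is admissible. Its orbitals are the reduced words in nondiagonal orbitals of the $\mathcal C_i$.*

*Proof.* Let $\mathcal N$ be the category of bimodules $N$ with a given finite decomposition $N\cong\bigoplus_wN(w)\otimes w$ over the reduced words. Its morphisms are the maps $\bigoplus_w f_w\otimes1$.

Fix $i$. Every reduced word is uniquely of the form $cw'$, where $c$ is a simple object of $\mathcal C_i$, possibly trivial, and $w'$ has no front letter of type $i$. For $a\in\mathcal C_i$, the decomposition
$$\hat a\,cw'\cong\bigoplus_d\operatorname{Mor}_{\mathcal C_i}(d,ac)\otimes dw'$$
turns $N\mapsto\hat aN$ into a functor on $\mathcal N$. The maps $\hat t\otimes1_N$ belong to $\mathcal N$. So does the identification of $\hat a(\hat bN)$ with $\widehat{ab}\,N$, since both sides are decomposed by decomposing $abc$ in $\mathcal C_i$.

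Next, take $i\perp j$, $a\in\mathcal C_i$ and $b\in\mathcal C_j$. Write a reduced word as $w=cc'w''$, where $c\in\mathcal C_i$, $c'\in\mathcal C_j$, and $w''$ has no front letter of either type. Both $\hat a(\hat bw)$ and $\hat b(\hat aw)$ are decomposed through $\widehat{ac}\,\widehat{bc'}\,w''$. So the flip between them belongs to $\mathcal N$.

Now decompose every product $\hat a_1\cdots\hat a_n$ from right to left. By the above, all generating morphisms of $\mathcal C$, tensored with identities, belong to $\mathcal N$. The isometries in these decompositions belong to $\mathcal C$. This proves the first assertion.

The normal form in $X$ gives $\ell^2(X^2)=\bigoplus_\kappa\kappa$, summed over the reduced words in nondiagonal orbitals. Let $O$ be an orbital of $\mathcal C_i$, and write $\kappa=O'\kappa'$ as above. Convolution on $O\kappa$ is convolution in $\mathcal C_i$ applied to $OO'$, so its components are morphisms. Induction on the length of the left factor gives condition 2 of definition 2.1.1. Condition 3 is inherited from the $\mathcal C_i$. ∎

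**Definition 3.1.2.** We let $\mathbb G=\mathbb U((F_i)_i)$ be the quantum group associated with $\mathcal C$ by theorem 2.1.2.

**Example 3.1.3.** Take $F_i=S_{n_i}^+$, whose intertwiners are spanned by noncrossing partitions. Then $\mathcal C_i$ is generated by $\ell^2(\Gamma_i^2)$, convolution and restriction to the diagonal. On these objects, a flip is a convolution followed by the adjoint of a convolution. So $\mathcal C$ is the category which [Rol24, Theorem 4.1.4] associates with the $i$-adjacency relations. That is, $\mathbb G$ is the type-preserving quantum automorphism group of the building.

### 3.2 Local intertwiners

**Definition 3.2.1.** Let $V$ be a representation of $\mathbb G$ on $H_V$, and let $H$ be an object of $\mathcal C$. A linear map $T:H_0\to H_V$ is a *local intertwiner* if
$$V(T\eta\otimes b)=(T\otimes1)U_H(\eta\otimes b)\qquad(\eta\in H_0,\ b\in\mathcal A\subset L^2(\mathbb G)).$$

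Bounded local intertwiners are the same as intertwiners. Tensor products of local intertwiners are local, and so are compositions whenever they are defined.

The functional $\delta_x\mapsto1$ is a local intertwiner to the trivial representation. Since $\kappa H\kappa'\subset\ell^2(X)\otimes H\otimes\ell^2(X)$, forgetting the outer points therefore gives a bounded intertwiner
$$\Sigma:\kappa H\kappa'\to H.$$
For a local intertwiner $T$, we define
$$\widetilde T:H_0\to\ell^2(X)\otimes H_V\otimes\ell^2(X),\qquad\widetilde T\eta=\delta_x\otimes T\eta\otimes\delta_y\quad(\eta\in p_xHp_y).$$

**Lemma 3.2.2.** *Let $V$ be a representation of $\mathbb G$.*

1. *The ranges of the local intertwiners from reduced words span a dense subspace of $H_V$.*
2. *For every local intertwiner $T$, the map $\widetilde T$ is a bounded bimodular intertwiner.*
3. *Let $T$ and $S$ be local intertwiners from $H$ and $K$ to $V$. Then $t_{\kappa\kappa'}=(\widetilde{S\Sigma})^*\widetilde T$ is a morphism $H\to\kappa K\kappa'$, and*
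$$\langle T\eta,S\xi\rangle=\sum_{\kappa,\kappa'}\langle\Sigma t_{\kappa\kappa'}\eta,\xi\rangle.$$

*Proof.* 1. For $\xi\in H_0$ and $e\in H_V$, put
$$T\eta=(\mathrm{id}\otimes\psi)\big(V^*(1\otimes A_H(\xi,\eta))\big)e.$$
This makes sense because $\psi$ is a trace and the elements of $\mathcal A$ are integrable. Right invariance of $\psi$ gives
$$T\eta\otimes b=V^*\sum_\zeta T\zeta\otimes A_H(\zeta,\eta)b,$$
where $\zeta$ runs over a homogeneous orthonormal basis and the sum is finite. So $T$ is local. If $e'$ is orthogonal to all these ranges, the $(e',e)$-coefficient of $V^*$ vanishes for every $e$. Hence $e'=0$.

2. The map $\widetilde T$ is the composition of the inclusion $H\subset\ell^2(X)\otimes H\otimes\ell^2(X)$ with $1\otimes T\otimes1$, so it is local. It is closable, being a direct sum of maps on the finite dimensional spaces $p_xHp_y$.

Since $U_H$ maps $H_0\odot\mathcal A$ onto itself, the projection onto the closed graph of $\widetilde T$ is a bimodular intertwiner. Its corner $(1+\widetilde T^*\widetilde T)^{-1}$ is then an injective element of the finite dimensional C\*-algebra $\operatorname{End}_{\mathcal C}(H)$. It is therefore invertible, and $\widetilde T$ is bounded.

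3. The first claim follows from point 2 and theorem 2.1.2. For $\eta\in p_xHp_y$ and $\xi\in p_{x'}Kp_{y'}$, only the term with $(x,x')\in\kappa$ and $(y',y)\in\kappa'$ contributes. That term equals $\langle T\eta,S\xi\rangle$. ∎

If $H$ is simple, then $\widetilde T^*\widetilde T$ is a scalar. Hence
$$\text{a nonzero local intertwiner from a reduced word }w\text{ is injective on every }p_xwp_y.\tag{3.1}$$
We also note that $p_xw$ and $wp_x$ are nonzero for all $x$, by rigidity.

**Remark 3.2.3.** Let $t:a\to b$ be an $F_i$-intertwiner between objects of $\mathcal C_i$, not necessarily bimodular. Then $t=\Sigma\widetilde t$, and $\widetilde t$ is a morphism of $\mathcal C_i$. So $\hat t$ is a $\mathbb G$-intertwiner. If $t$ is a right module map, then $\hat t\otimes1$ is an intertwiner on $\hat aH$ for every $H$. The same holds with left and right interchanged.

### 3.3 Cuspidal intertwiners

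From now on in this section, we assume the hypotheses of theorem 3.0.1.

For a letter $a$, we define a projection $P_a^-$ on $a$. If $a$ is an orbital, its range consists of the functions $f$ with $\sum_xf(x,y)=0$ for all $y$. Otherwise $P_a^-=1$. This is an $F_i$-intertwiner and a right module map, and $1-P_a^-$ factors through $1\in\mathcal C_i$ by such maps. We define $P_a^+$ symmetrically, using sums over $y$.

For every orbital $O$ of $\mathcal C_i$,
$$P_a^-\Sigma s=0\qquad\text{for all }s\in\operatorname{Mor}(1,Oa).\tag{3.2}$$
Indeed, a nonzero $s$ forces $a=\bar O$, and then $s\delta_y$ is proportional to $\sum_x\delta_{(y,x)}\otimes\delta_{(x,y)}$. The symmetric statement holds for $P_a^+$.

For a reduced word $w$, let $P_w^-$ be the product of the $P_a^-$ over its front letters, each acting after being shuffled to the front. These projections commute, because they act on different tensor factors within a residue. Define $P_w^+$ in the same way from the back letters. Both are intertwiners by remark 3.2.3.

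In a full word, no letter is both a front and a back letter, since every type is blocked by another one. So $P_w^-$ and $P_w^+$ then commute.

**Definition 3.3.1.** A local intertwiner $T$ from a full reduced word $w$ is *cuspidal* if $T=TP_w^-P_w^+$.

**Proposition 3.3.2.** *Let $T$ and $S$ be cuspidal local intertwiners from $w$ and $w'$ to the same representation. Then $T$ and $S$ are bounded, and $S^*T=0$ unless $w$ and $w'$ have the same underlying word of types. If $J$ is the set of front types of $w$, then $S^*T$ commutes with the left action of $p_R=\sum_{x\in R}p_x$ for every $J$-residue $R$.*

*Proof.* By symmetry, assume that $w$ is not longer than $w'$. Consider the morphisms $t_{\kappa\kappa'}:w\to\kappa w'\kappa'$ of lemma 3.2.2.

Write $\kappa=\kappa_0\kappa_1$, where $\kappa_1$ collects the back letters of $\kappa$ whose type is a front type of $w'$. Then $\kappa_0$ has no back letter of such a type. Write $\kappa'=\kappa_1'\kappa_0'$ symmetrically.

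The object $\kappa_1w'\kappa_1'$ is obtained from $w'$ by replacing each front letter $a$ by some $Oa$, and each back letter $b$ by some $bO'$. Here $O$ and $O'$ are orbitals, possibly diagonal. Decompose these products into simple objects.

By (3.2), $S\Sigma$ vanishes on every summand in which one of these simple objects is trivial. So $t_{\kappa\kappa'}$ takes values in a sum of words
$$\kappa_0\,w''\,\kappa_0',$$
where $w''$ has the same word of types as $w'$.

These words are reduced. Two letters of the same type in $\kappa_0$ and $w''$ are separated by a blocking letter, by the choice of $\kappa_0$. The same holds for $w''$ and $\kappa_0'$. Two letters in $\kappa_0$ and $\kappa_0'$ are separated because $w''$ is full.

By proposition 3.1.1, $t_{\kappa\kappa'}\neq0$ requires $w$ to be one of these words. Comparing lengths, $\kappa_0$ and $\kappa_0'$ are empty, and $w$ has the same types as $w'$.

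Only finitely many pairs $(\kappa,\kappa')$ remain. So $\langle T\eta,S\xi\rangle=\langle Z\eta,\xi\rangle$ for the bounded operator $Z=\sum\Sigma t_{\kappa\kappa'}$. The remaining $\kappa$ involve only types in $J$, so $Z$ commutes with every $p_R$. Taking $S=T$ proves boundedness. ∎

### 3.4 Proof of simplicity

**Lemma 3.4.1.** *Let $V$ be a nonzero representation without nonzero invariant vectors. There are nonempty reduced words $w,w'$ and nonzero local intertwiners $T,S$ from them to $V$, such that $T=TP_w^-$ and $S=SP_{w'}^+$.*

*Proof.* We construct $T$, and $S$ is obtained symmetrically. By lemma 3.2.2, we may choose a nonzero local intertwiner $T$ from a reduced word $w$ of minimal length.

Suppose $w$ is nonempty. For each front letter $a$, the map $T(1-P_a^-)$ factors through a local intertwiner from a shorter word. It therefore vanishes, and $T=TP_w^-$.

Suppose $w$ is empty, and put $e_x=T\delta_x$. For a nondiagonal orbital $O$ of some $\mathcal C_i$, the map $T_O:\delta_{(x,z)}\mapsto e_x$ on $\hat O$ is local. If some $T_OP_O^-$ is nonzero, it is the required intertwiner.

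Otherwise $e_x=e_{x'}$ whenever $x$ and $x'$ lie in one $i$-panel and $c_i(x)\approx c_i(x')$. Since the $F_i$ are generated by stabilisers, $e_x$ is constant on panels, hence equal to a single vector $e\neq0$. Then $V(e\otimes b)=\sum_xe\otimes u_{xy}b=e\otimes b$, which is a contradiction. ∎

**Lemma 3.4.2.** *For $V$ as in lemma 3.4.1, there is a nonzero cuspidal local intertwiner to $V\otimes V$.*

*Proof.* Take $w,w',T,S$ from that lemma, and fix orderings of $w$ and $w'$. Choose a walk in the blocking graph which visits every type. We require that its first type blocks the last letter of $w$, and that its last type blocks the first letter of $w'$. Let $\kappa$ be a word in nondiagonal orbitals with this sequence of types.

Each letter of $\kappa$ is blocked by both of its neighbours in $w''=w\kappa w'$. Moreover, $\kappa$ contains a letter blocking any given type. So $w''$ is full and reduced. Its front letters are those of $w$, and its back letters are those of $w'$.

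The restriction of $T\otimes S$ to $w''\subset w\otimes w'$ is therefore cuspidal. It is nonzero by (3.1). ∎

For a set $J$ of pairwise commuting types, the $J$-residues are finite. The relation of lying in the same $J$-residue is a union of orbitals. Denote the resulting projections (2.2) by $u^J_{RR'}$.

**Lemma 3.4.3.** *For every such $J$, the projections $u^J_{RR'}$ generate $\mathcal A$.*

*Proof.* For $J=\emptyset$ these are the $u_{xy}$. Otherwise, choose a type $k$ blocking some element of $J$. Then $k\notin J$, and $J'=\{j\in J:j\perp k\}$ is a proper subset of $J$.

Take $x,y\in X$ and nontrivial $s,t\in\Gamma_k$. We have
$$u^J_{x\Gamma_J,\,y\Gamma_J}\,u^J_{xt\Gamma_J,\,ys\Gamma_J}=\sum_{g,h\in\Gamma_J}u_{xg,\,y}\,u_{xth,\,ys}.$$
By (2.1), a term vanishes unless $g^{-1}th\in\Gamma_k$. By the normal form, this condition means $g=h\in\Gamma_{J'}$. So the product equals
$$\sum_{g\in\Gamma_{J'}}u_{xg,\,y}\,u_{xgt,\,ys}.$$
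Summing over $t\neq1$ and using (2.1) again, we obtain $\sum_{g\in\Gamma_{J'}}u_{xg,y}=u^{J'}_{x\Gamma_{J'},\,y\Gamma_{J'}}$. The lemma follows by induction on $|J|$. ∎

*Proof of theorem 3.0.1, point 1.* Let $\mathcal M$ be the von Neumann algebra generated by the coefficients of $V$. Passing to the complement of the invariant vectors, we may assume there are none.

By lemma 3.4.2, there is a nonzero cuspidal local intertwiner $T$ from some word $w$ to $V\otimes V$. It is bounded by proposition 3.3.2. Let $E$ be its support projection, and let $J$ be the set of front types of $w$.

By polar decomposition, the restriction of $U_w$ to the range of $E$ is contained in $V\otimes V$. Hence $U_w(E\otimes1)\in B(w)\mathbin{\overline\otimes}\mathcal M$.

By proposition 3.3.2, $E$ commutes with $p_R$ for every $J$-residue $R$. By (3.1), $p_RE\ne0$. Theorem 2.1.2 now gives
$$\sum_Rp_RE\otimes u^J_{RR'}=U_w(p_{R'}E\otimes1)U_w^*\in B(w)\mathbin{\overline\otimes}\mathcal M.$$
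So every $u^J_{RR'}$ lies in $\mathcal M$. By lemma 3.4.3, $\mathcal M=L^\infty(\mathbb G)$. ∎

### 3.5 The quantum group $\mathbb G$ is not compact, discrete or classical

*Proof of theorem 3.0.1, point 2.* Fix a chamber $o$. The infinitely many nonzero projections $u_{xo}$ sum strictly to $1$. So $\mathcal A$ has no unit, and $\mathbb G$ is not compact.

Let $O$ be an orbital of $\mathcal C_i$ of degree at least $2$. Then $p_oO\bar Op_o$ has dimension at least $2$, while $1$ occurs only once in $O\bar O$. So there is a letter $a$ of type $i$ with $p_o\hat ap_o\neq0$. Alternating such letters of two blocking types, we find infinitely many reduced words $w$ with a unit vector $\xi_w\in p_owp_o$.

The elements $A_w(\xi_w,\xi_w)$ lie in $u_{oo}\mathcal Au_{oo}$, and the counit takes the value $1$ on them. The maps $T_w:\eta\mapsto A_w(\xi_w,\eta)$ are local intertwiners to the right regular representation. For $w\neq w'$ we have $\widetilde T_{w'}^*\widetilde T_w=0$, so these elements are mutually orthogonal. The corner $u_{oo}\mathcal Au_{oo}$ is thus infinite dimensional, and $\mathbb G$ is not discrete. ∎

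*Proof of theorem 3.0.1, point 3.* Choose types $i$ and $k$ which block each other. Let $w_1$ and $w_2$ be words in orbitals of degree at least $2$, whose types follow closed walks through all vertices of the blocking graph, based at $i$ and $k$ respectively. Each word has a unique front letter and a unique back letter. The projection $Q_j=P^-_{w_j}P^+_{w_j}$ is nonzero. Let $V_j$ be the representation on its range.

The restriction of $Q_1\otimes Q_2$ to $w_1w_2$ is a cuspidal intertwiner to $V_1\otimes V_2$, and it is nonzero by (3.1). Its domain has front type $i$. By proposition 3.3.2, it suffices to show that $V_2\otimes V_1$ is spanned by the ranges of cuspidal intertwiners from words with front type $k$.

Consider $Q_2\otimes Q_1$ on a summand $w_2\kappa w_1$ of $w_2\otimes w_1$. Write $\kappa=O\kappa_0O'$, where $O$ and $O'$ are orbitals of types $k$ and $i$, possibly diagonal, and $\kappa_0$ has no front letter of type $k$ and no back letter of type $i$. Multiply $O$ into the back letter of $w_2$, multiply $O'$ into the front letter of $w_1$, and decompose.

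By (3.2), $Q_2\otimes Q_1$ vanishes on the summands in which one of these two letters becomes trivial. Every other summand is a full reduced word with the front letter of $w_2$ and the back letter of $w_1$. On such a summand, $Q_2\otimes Q_1$ is cuspidal. ∎

## 4 Local actions and actions at infinity

### 4.1 Uncountably many simple quantum groups

We first check that $\mathbb G$ contains the local data from which it was built.

**Proposition 4.1.1.** *Let $B$ be an $i$-panel and $q=u^{\{i\}}_{BB}$. There is an injective unital $*$-homomorphism $\rho:\mathcal O(F_i)\to q\mathcal Aq$ sending the magic unitary of $F_i$ to $(u_{xy})_{x,y\in B}$.*

*Proof.* By (2.2), $(u_{xy})_{x,y\in B}$ is a magic unitary over $q\mathcal Aq$. By remark 3.2.3, its tensor powers are intertwined by all $F_i$-intertwiners. So $\rho$ exists by Tannaka-Krein duality [Wor88].

Let $a=\ell^2(\Gamma_i^m)$, and let $\xi\in\hat a$ be supported on $B$. As in the proof of lemma 3.2.2, $T\eta=\psi(A_{\hat a}(\xi,\eta))$ is a local intertwiner to the trivial representation. Then $\widetilde T$ is a morphism from $\hat a$ to $\widehat{\ell^2(\Gamma_i^2)}$. By proposition 3.1.1, it comes from a morphism of $\mathcal C_i$.

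The restriction of $T$ to the panel $B$ is therefore an $F_i$-invariant functional. So $\psi\circ\rho$ vanishes on the coefficients of all nontrivial irreducible representations of $F_i$. It equals $\psi(q)$ times the Haar state, which is faithful on $\mathcal O(F_i)$. ∎

**Theorem 4.1.2.** *Let $I$ be irreducible and $n_i=6$ for all $i$. Among the quantum groups $\mathbb U((F_i)_i)$, uncountably many isomorphism classes satisfy the conclusions of theorem 3.0.1.*

*Proof.* By [Oza04, Theorems 1 and 2], there is an uncountable family $(D_\alpha)$ of countably infinite simple groups such that the unitary group of any separable II$_1$ factor contains only countably many of them.

The group $(\mathbb Z/2)^{*3}\rtimes S_3$ is virtually a nonabelian free group. By [Neu73], each $D_\alpha$ embeds in one of its quotients. Being infinite and simple, $D_\alpha$ then lies in the image $\Lambda_\alpha$ of $(\mathbb Z/2)^{*3}$. The group $\Lambda_\alpha$ is generated by involutions $s_1,s_2,s_3$ which are permuted by an action of $S_3$. They are distinct and nontrivial, since $\Lambda_\alpha$ is infinite.

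Let $F_\alpha=\widehat\Lambda_\alpha\rtimes S_3$, as in [RW15]. Its algebra is $\mathbb C[\Lambda_\alpha]\otimes C(S_3)$. It acts faithfully on $\{\pm1\}\times\{1,2,3\}$ by
$$v_{(\varepsilon,j),(\varepsilon',k)}=\tfrac12(1+\varepsilon\varepsilon's_j)\otimes\chi_{jk},$$
where $\chi$ is the magic unitary of $S_3$.

All entries are nonzero, so the action is transitive. Given $x=(\varepsilon,j)$ and $x'=(\varepsilon',k)$, take $z=(1,l)$ with $l\notin\{j,k\}$. Then $v_{xx'}v_{zz}\neq0$. So $F_\alpha$ is generated by stabilisers.

Let $\mathbb G_\alpha$ be obtained by taking $F_i=F_\alpha$ for all $i$. By proposition 4.1.1, $D_\alpha$ embeds in the unitary group of a corner of $L^\infty(\mathbb G_\alpha)$ of finite trace.

For a fixed $\mathbb G$, the algebra $L^\infty(\mathbb G)$ embeds in a trace preserving way in $N\mathbin{\overline\otimes}B(\ell^2)$ for some separable II$_1$ factor $N$. Each corner of finite trace then embeds in some $M_n(N)$. Since isomorphisms preserve Haar weights up to a scalar, $\mathbb G$ is isomorphic to $\mathbb G_\alpha$ for only countably many $\alpha$. ∎

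### 4.2 Example: quantum symmetries of the Menger curve

Let $(I,\perp)$ be a cycle of length at least $5$, and let all $n_i\geq3$. Then $I$ is irreducible and $X$ is a thick right-angled Fuchsian building. When the $n_i$ are equal, it is Bourdon's building [Bou97].

The group $\mathcal W$ is a cocompact reflection group of the hyperbolic plane, and it acts faithfully on the circle $\partial\mathcal W$. The group $X$ is hyperbolic, and $\partial X$ is the Menger curve [Bou97, DO07].

**Theorem 4.2.1.** *For any transitive $F_i$, there is an action*
$$\beta:C(\partial X)\to\mathcal M\big(C(\partial X)\otimes C_0(\mathbb G)\big)$$
*such that $\beta(C(\partial X))(1\otimes C_0(\mathbb G))$ spans a dense subspace of $C(\partial X)\otimes C_0(\mathbb G)$. Write $\beta_\xi$ for its evaluation at $\xi\in\partial X$.*

1. *The action is faithful: the ranges of the $\beta_\xi$ generate $L^\infty(\mathbb G)$.*
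2. *The action is minimal: every $\beta_\xi$ is injective.*

*Proof.* For $z\in X$, the map $\omega_z=\omega(z,\cdot):X\to\mathcal W$ is $1$-Lipschitz and sends distance from $z$ to word length. It therefore does not decrease Gromov products. So it extends continuously to the Gromov compactifications $\overline X\to\overline{\mathcal W}$.

These extensions separate the points of $\overline X$. This is clear if one of the two points is a chamber. Two boundary points are joined by a geodesic, which $\omega_z$ maps to a geodesic whenever $z$ lies on it.

By the Stone-Weierstrass theorem, $C(\overline X)$ is generated by the functions $f_z=f\circ\omega_z$, with $f\in C(\overline{\mathcal W})$ and $z\in X$.

Let $\alpha$ be the action of $\mathbb G$ on $\ell^\infty(X)$. Since $\omega$ is constant on orbitals, (2.1) gives
$$\alpha(f_z)=\sum_{z'}f_{z'}\otimes u_{z'z},\qquad f_z\otimes b=\sum_{z'}\alpha(f_{z'})(1\otimes u_{zz'}b)\quad(b\in\mathcal A).\tag{4.1}$$
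The first identity shows that $\alpha$ restricts to $C(\overline X)$. The second gives the density condition on the generators. It extends to their products because $C(\overline X)\otimes1$ is central. Dividing by the invariant ideal $c_0(X)$, we obtain $\beta$.

For point 1, fix $z$. By (4.1),
$$\beta_\xi(f_z)=\sum_{z'}f(\omega_{z'}\xi)\,u_{z'z}.$$
It suffices to show that the functions $z'\mapsto\omega_{z'}\xi$ separate the chambers, for then the generated von Neumann algebra contains every $u_{z'z}$.

Distinct chambers $z',z''$ lie in a common apartment. On it, $\omega_{z'}=\omega(z',z'')\,\omega_{z''}$. Since $\omega(z',z'')\neq1$ acts nontrivially on $\partial\mathcal W$, some boundary point $\xi$ of the apartment has $\omega_{z'}\xi\neq\omega_{z''}\xi$.

For point 2, let $\Gamma_0=\bigcap_i\ker c_i$. It has finite index in $X$, so it acts minimally on $\partial X$. Left translation by $g\in\Gamma_0$ defines a unitary $\gamma_g$ on every object of $\mathcal C$. These unitaries commute with all morphisms and respect tensor products.

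By the definition of $\mathcal A$ in [Rol24, section 3.3], the formula $\chi_g(A_H(\xi,\eta))=\langle\gamma_g\eta,\xi\rangle$ defines a character. The automorphism $(\mathrm{id}\otimes\chi_g)\Delta$ preserves $\psi$, so it extends to an automorphism $\theta_g$ of $L^\infty(\mathbb G)$. It satisfies $\theta_g(u_{xy})=u_{x,gy}$.

By (4.1), $\theta_g\beta_\xi(h)=\beta_\xi(h\circ g^{-1})$ for all $h\in C(\partial X)$. So $\ker\beta_\xi$ is a proper $\Gamma_0$-invariant ideal, and it must be zero. ∎

Combining theorems 3.0.1, 4.1.2 and 4.2.1, uncountably many simple, nonclassical locally compact quantum groups act faithfully and minimally on the Menger curve.

## Bibliography

[BJ97] D. Bisch and V. Jones, Algebras associated to intermediate subfactors, *Invent. Math.* 128 (1997).

[BM00] M. Burger and S. Mozes, Groups acting on trees: from local to global structure, *Publ. Math. IHÉS* 92 (2000).

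[Bou97] M. Bourdon, Immeubles hyperboliques, dimension conforme et rigidité de Mostow, *Geom. Funct. Anal.* 7 (1997).

[Cap14] P.-E. Caprace, Automorphism groups of right-angled buildings: simplicity and local splittings, *Fund. Math.* 224 (2014).

[CF17] M. Caspers and P. Fima, Graph products of operator algebras, *J. Noncommut. Geom.* 11 (2017).

[Dav98] M. Davis, Buildings are CAT(0), in *Geometry and Cohomology in Group Theory*, Cambridge Univ. Press (1998).

[DO07] J. Dymara and D. Osajda, Boundaries of right-angled hyperbolic buildings, *Fund. Math.* 197 (2007).

[DSS18] T. De Medts, A. Silva and K. Struyve, Universal groups for right-angled buildings, *Groups Geom. Dyn.* 12 (2018).

[GJR18] S. Ghosh, C. Jones and B. M. Reddy, Annular representations of free product categories, arXiv:1803.06817.

[Gos20] D. Goswami, Non-existence of genuine (compact) quantum symmetries of compact, connected smooth manifolds, *Adv. Math.* 369 (2020).

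[Gre90] E. Green, *Graph products of groups*, PhD thesis, University of Leeds (1990).

[HP98] F. Haglund and F. Paulin, Simplicité de groupes d'automorphismes d'espaces à courbure négative, *Geom. Topol. Monogr.* 1 (1998).

[Hua13] H. Huang, Faithful compact quantum group actions on connected compact metrizable spaces, *J. Geom. Phys.* 70 (2013).

[KVD97] J. Kustermans and A. Van Daele, C\*-algebraic quantum groups arising from algebraic quantum groups, *Internat. J. Math.* 8 (1997).

[Neu73] P. M. Neumann, The SQ-universality of some finitely presented groups, *J. Austral. Math. Soc.* 16 (1973).

[Ols77] G. Olshanskii, Classification of irreducible representations of groups of automorphisms of Bruhat-Tits trees, *Funct. Anal. Appl.* 11 (1977).

[Oza04] N. Ozawa, There is no separable universal II$_1$-factor, *Proc. Amer. Math. Soc.* 132 (2004).

[Rol24] L. Rollier, Equivariant Tannaka-Krein reconstruction and quantum automorphism groups of discrete structures, arXiv:2405.03364.

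[Rol25] L. Rollier, Equivariant representation theory for proper actions on discrete spaces, arXiv:2508.14991.

[RV24] L. Rollier and S. Vaes, Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups, arXiv:2209.03770.

[RW15] S. Raum and M. Weber, Easy quantum groups and quantum subgroups of a semi-direct product quantum group, *J. Noncommut. Geom.* 9 (2015).

[Smi17] S. M. Smith, A product for permutation groups and topological groups, *Duke Math. J.* 166 (2017).

[Tit70] J. Tits, Sur le groupe des automorphismes d'un arbre, in *Essays on Topology and Related Topics*, Springer (1970).

[VV03] S. Vaes and L. Vainerman, On low-dimensional locally compact quantum groups, in *Locally Compact Quantum Groups and Groupoids*, de Gruyter (2003).

[Wan09] S. Wang, Simple compact quantum groups I, *J. Funct. Anal.* 256 (2009).

[Wor88] S. L. Woronowicz, Tannaka-Krein duality for compact matrix pseudogroups. Twisted SU(N) groups, *Invent. Math.* 93 (1988).
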